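\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sharp symmetry breaking threshold for a problem\\
with exponential growth in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the value of $\gamma$ at which the maximizers of
\[
\sup_{u\in H_0^1(B),\ \|u\|=1}\int_B\big(e^{\gamma u^2}-1\big)|x|^\alpha\,dx
\]
on the unit disk $B$ lose their symmetry for large $\alpha$. They are radial below
this value and nonradial above it. The threshold is expressed by the first
eigenfunction of $B$ and the mass of the ground state of the cubic half-wave equation.
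\end{abstract}

\section{Introduction}

Let $B$ be the unit disk of $\R^2$ and let $\|u\|$ be the Dirichlet norm on
$H^1_0(B)$. Given $\alpha>0$ and $0<\gamma\le4\pi$, we study
\begin{equation}\label{P}
S(\alpha,\gamma)=\sup_{u\in H_0^1(B),\ \|u\|=1}
\int_B\big(e^{\gamma u^2}-1\big)|x|^\alpha\,dx,
\end{equation}
and we write $S^{\rm rad}(\alpha,\gamma)$ for the supremum over radial functions.
For $\gamma<4\pi$ maximizers exist. They are classical solutions of
$-\Delta u=c|x|^\alpha ue^{\gamma u^2}$ with $c>0$, and by the maximum principle
they are positive up to a change of sign.

For the power $|u|^p$, $p>2$, Smets, Su and Willem \cite{ssw} proved that maximizers
are never radial when $\alpha$ is large. Calanchi and Terraneo \cite{ct} reached the
same conclusion for $e^{\gamma u^2}-1-\gamma u^2$. In \eqref{P} the quadratic term
makes the radial and nonradial levels of the same order in $\alpha$, so the answer
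depends on $\gamma$. Let $\lambda=\lambda_1$ be the first Dirichlet eigenvalue of $B$,
let $\varphi_1$ be the positive eigenfunction with $\|\varphi_1\|=1$, and set
\[
\kappa=\frac{\lambda_1\int_B\varphi_1^4\,dx}{\varphi_1(0)^2}=0.5655\ldots,
\qquad \varepsilon=\frac2{\alpha+2}.
\]
The following result is proved in \cite{ss}.

\begin{theorem}[Secchi, Serra]\label{SS}
For $\gamma\in(0,4\pi]$ one has
$S^{\rm rad}(\alpha,\gamma)=\frac{\gamma}{\lambda_1}\varepsilon^2(1+o(1))$ as
$\alpha\to\infty$. If $\pi/\kappa<\gamma<4\pi$, then \eqref{P} has no radial maximizer
for large $\alpha$.
\end{theorem}

Secchi and Serra asked whether symmetry breaks for every $\gamma>0$, or whether there
is a value of $\gamma$ below which it does not. Later work treats small $\alpha$
(Tarsi \cite{t}), the problem without boundary condition (Bonheure, Serra and Tarallo
\cite{bst}), and a fourth order analogue with the quadratic term removed (Calanchi and
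Tarsi \cite{cta}). To our knowledge the bound $\pi/\kappa=5.55\ldots$ has not been
improved, and for no $\gamma>0$ were the maximizers of \eqref{P} known to be radial for
large $\alpha$.

Here we find the exact threshold. Let $|D|=\sqrt{-d^2/dy^2}$ and
\begin{equation}\label{GN}
M=\inf_{0\ne f\in H^{1/2}(\R)}\frac{2\int f^2\,dy\int f|D|f\,dy}{\int f^4\,dy},
\qquad
\gamma_*=\frac M\kappa=\frac{M\,\varphi_1(0)^2}{\lambda_1\int_B\varphi_1^4\,dx}.
\end{equation}
Equivalently, $M=\int_\R Q^2$, where $Q$ is the ground state of $|D|Q+Q=Q^3$
(see \cite{fl}). We use only the definition \eqref{GN}. By Lemma \ref{moments} below,
\[
4.07<\gamma_*\le\frac45\cdot\frac\pi\kappa<4.45 .
\]
Our first result concerns the limit of \eqref{P} near a boundary point. It is posed on
the half-plane $H=\{(s,y):s>0\}$.

\begin{theorem}\label{half}
Let $\gamma>0$. The inequality
\[
\int_H\big(e^{\gamma u^2}-1\big)e^{-2s}\,ds\,dy\le\frac\gamma{\lambda_1}
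\]
holds for all $u\in H^1_0(H)$ with $\int_H|\nabla u|^2=1$ if and only if
$\gamma\le\gamma_*$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $0<\gamma_0<\gamma_*<\gamma_1\le4\pi$. For all sufficiently large $\alpha$:
\begin{itemize}
\item[(i)] if $0<\gamma\le\gamma_0$, every maximizer of \eqref{P} is radial;
\item[(ii)] if $\gamma_1\le\gamma\le4\pi$, then
$S(\alpha,\gamma)>S^{\rm rad}(\alpha,\gamma)$, so no maximizer is radial.
\end{itemize}
\end{theorem}

Thus the sharp constant is obtained from that of Theorem \ref{SS} by replacing $\pi$
with $M$. We make no claim about symmetry at the single value $\gamma=\gamma_*$.

Ishiwata \cite{i} showed that vanishing sequences bring a Gagliardo--Nirenberg constant
into Trudinger--Moser problems on $\R^2$, and part (ii) follows that idea. The operator
$|D|$ appears here because, away from the boundary layer, the competitors are almost
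harmonic. Most of our work goes into showing that nothing else breaks the symmetry
earlier.

Section 2 contains inequalities in the angular variable, and Section 3 estimates in the
radial one. Theorem \ref{half} is proved in Section 4 and Theorem \ref{main} in
Section 5.

\section{Inequalities on the line and on the circle}

We first change variables. Put $x=e^{-\varepsilon(s+iy)}$, $L=2\pi/\varepsilon$ and
$\rho=e^{-2s}$. The punctured disk becomes the half-cylinder
$C_L=(0,\infty)\times\R/L\Z$, and the Dirichlet integral (the energy) is preserved. Then
\begin{equation}\label{F}
S(\alpha,\gamma)=\frac{\gamma\varepsilon^2}{\lambda}\sup\F_\gamma(u),\qquad
\F_\gamma(u)=\frac\lambda\gamma\iint\big(e^{\gamma u^2}-1\big)\rho\,ds\,dy,
\end{equation}
where $u$ has energy one and vanishes at $s=0$. We use the same notation on $H$. Note
that $\F_\gamma$ increases with $\gamma$.

The function $\phi(s)=J_0(\sqrt{\lambda\rho})$ solves $-\phi''=\lambda\rho\phi$ and
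increases from $0$ to $1$. Let $I_m(s)=\int_0^s\rho\phi^m$ and $a_m=I_m(\infty)$. Then
$\kappa=a_4/a_2$, and we put $\nu=1/(\lambda a_2)$. The only special values we need are
\[
\lambda=5.783185\ldots,\qquad a_2=\tfrac12J_1(\sqrt\lambda)^2=0.134757\ldots,\qquad
a_4=0.076210\ldots;
\]
the last is obtained by integrating the power series of $J_0^4$. In particular
$0.5655<\kappa<0.5656$ and $1.283<\nu<1.284$. Decimal constants in inequalities are
always rounded in the safe direction.

For a real function $f$ on a line or a circle, set
\[
n=\int f^2,\qquad T=\int f|D|f,\qquad b=\int f'^2,\qquad X_m=\int f^m .
\]
The Fourier transform is unitary. The next lemma uses a familiar Cauchy--Schwarz argument
for functions with positive frequencies (see \cite{po} for the quartic case), and a
trigonometric device in the manner of Pichorides \cite{pi}.

\begin{lemma}\label{moments}
For $f\in H^1(\R)$ and $j\ge3$,
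\begin{equation}\label{X2j}
X_{2j}\le2j\,j!\,(\log2)^2\,n\,(T/\pi)^{j-1}.
\end{equation}
For $j=3$ the right-hand side may be multiplied by $13/16$. Moreover
$4\pi/(3+\sqrt6)\le M\le4\pi/5$.
\end{lemma}

\begin{proof}
Write $f=2\,{\rm Re}f_+$ with $\hat f_+$ supported in $[0,\infty)$. Apply
Cauchy--Schwarz to the $j$-fold convolution of $\hat f_+$, with the weight
$P(\xi)=\sum_i\prod_{l\ne i}\xi_l$. This gives
\[
\int|f_+|^{2j}\le\frac{j\,\mathcal J_j}{(2\pi)^{j-1}}\,\frac{nT^{j-1}}{2^j},\qquad
\mathcal J_j=\int_{\xi_i>0,\ \sum\xi_i=1}\frac{d\xi_1\cdots d\xi_{j-1}}{P(\xi)} .
\]
Clearly $\mathcal J_2=1$. For $j\ge3$, order the $\xi_i$ increasingly and use the
variables $U_i=\xi_i/\xi_{i+1}$:
\[
\frac{\mathcal J_j}{j!}=\int_{(0,1)^{j-1}}
\frac{dU}{(1+U_1+U_1U_2+\cdots)(1+U_{j-1}+U_{j-1}U_{j-2}+\cdots)}\le(\log2)^2 .
\]
Since $|f|\le2|f_+|$, \eqref{X2j} follows. Next,
$64\cos^6\theta\le52+14\cos6\theta$, because $48v^3-24v^2-66v+44>0$ for
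$v=\cos2\theta\in[-1,1]$. As $\int f_+^6=0$, we get $X_6\le52\int|f_+|^6$.

The unweighted Cauchy--Schwarz inequality gives
$\int|\widehat{f_+^3}|^2\,d\xi/\xi\le3n^2T/(64\pi^2)$. Hence
\[
X_4=6\int|f_+|^4+8\,{\rm Re}\int f_+^3\overline{f_+}\le\frac{3+\sqrt6}{2\pi}\,nT .
\]
Finally, $f=1/(1+y^2)$ has $n=\pi/2$, $T=\pi/4$ and $X_4=5\pi/16$.
\end{proof}

From now on $V(T)=1-2T+T^2/3$.

\begin{lemma}\label{slice}
Let $f\in H^1(\R)$ with $T\le1/2$, and put $t=T/\kappa$. Then
\[
\frac1{\gamma_*}\int\big(e^{\gamma_*f^2}-1\big)\,dy\le
n\,(1+t+0.61\,t^2)+\frac{0.551}{V(T)}\,n^2b .
\]
\end{lemma}

\begin{proof}
Put $A_j=\gamma_*^{j-1}X_{2j}/j!$, so that the left-hand side is $\sum_{j\ge1}A_j$.
Since $\gamma_*T/\pi\le4t/5$, \eqref{GN} and Lemma \ref{moments} give
\begin{equation}\label{cj}
A_j\le c_j\,nt^{j-1},\qquad c_1=c_2=1,\quad c_3=3/2,\quad c_j=2\ \ (j\ge4).
\end{equation}
We also use two inequalities of Sz.-Nagy \cite{n}:
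\begin{equation}\label{nagy}
X_6^3\le\frac{27}{4\pi^2}X_4^4\,b,\qquad
X_{4j+2}\le\frac{(j+1)^2}{\pi^2}X_{2j}^2\,b .
\end{equation}
They follow from $b\int\Theta(|f|)\ge4\big(\int_0^m\sqrt\Theta\big)^2$, where
$m=\max|f|$. One takes $\Theta(v)=v^4(m^2-v^2)$, respectively
$\Theta(v)=v^{2j}(m^{2j+2}-v^{2j+2})$, and maximizes the resulting bound over $m$.

We have $\gamma_*^2/\pi^2\le2.002$. The first inequality in \eqref{nagy} gives
$A_3^3\le1.001\,(nt^2)^2\,n^2b$. Since $\frac{27}4(0.61)^2(0.4)>1.001$, the
arithmetic-geometric mean inequality yields $A_3\le0.61\,nt^2+0.4\,n^2b$.

For $N\ge4$ write $N=i+j+1$ with $j\in\{i,i+1\}$. Then $X_{2N}^2\le X_{4i+2}X_{4j+2}$,
so \eqref{cj} and \eqref{nagy} give
\[
A_N\le2.002\,\frac{(i+1)!\,(j+1)!}{N!}\,c_ic_j\,t^{N-3}n^2b .
\]
The fraction decreases in $N$, and equals
$\frac12,\frac3{10},\frac15,\frac4{35},\frac1{14},\frac5{126}$ for $N=4,\dots,9$.
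As $t<1$, the total coefficient of $n^2b$ is at most $1.001\,W$, where
\[
W=0.4+t+0.6t^2+0.6t^3+\frac{0.52\,t^4}{1-t}.
\]
Now $V(T)\le1-1.131t+0.107t^2$. In the product of this polynomial with $W$, all
coefficients of order at least five are negative. Therefore
\[
V(T)W\le0.4+0.5476t-0.4882t^2+0.0284t^3-0.0944t^4 .
\]
On $[0,1]$ this quartic has second derivative less than $-0.8$. At $t=0.53$ its value
is less than $0.5499$ and its derivative is less than $0.003$ in modulus. So it is less
than $0.55$ on $[0,1]$.
\end{proof}

On a circle, \eqref{GN} holds with the same constant once the contribution of the
constant functions is added.

\begin{lemma}\label{circle}
For $f\in H^{1/2}(\R/L\Z)$,
\begin{equation}\label{GNc}
X_4\le\frac{n^2}L+\frac2M\,nT .
\end{equation}
If $f\in H^1(\R/L\Z)$ has mean zero, then $X_{2j}\le Cj^{3/2}j!\,n(T/\pi)^{j-1}$ for all
$j\ge1$, with an absolute constant $C$.
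\end{lemma}

\begin{proof}
By scaling, let $L=2\pi$. Denote by $\av\cdot$ the mean and by $f_k$ the Fourier
coefficients. Put $\tau=\sum|k||f_k|^2$ and $c=4\pi/M\ge5$.

The function $\chi(y)=\sin(y/2)/(y/2)$ has Fourier transform
$\sqrt{2\pi}\,1_{[-1/2,1/2]}$. Hence $\chi f$, as a function on the line, has
$n=2\pi\av{f^2}$ and $T=2\pi(\tau+f_0^2/4)$. If $f_0=0$, apply Lemma \ref{moments} to
$\chi f(\cdot+y_0)$ and average in $y_0$. This proves the second assertion, since
$\int\chi^{2j}\ge C^{-1}j^{-1/2}$.

By Poisson summation, $\sum_m\chi(y+2\pi m)^4=(2+\cos y)/3$. So \eqref{GN}, applied to
$\chi f$ with $\av{f^2}=1$, gives
$\av{f^4}\le c\tau+cf_0^2/4+\frac13\av{f^4(1-\cos y)}$. If $f\ge0$ is symmetric
decreasing on $[-\pi,\pi]$, then $f^2$ is an average of the functions
$\frac\pi a1_{[-a,a]}$. By convexity,
$\av{f^4(1-\cos y)}\le\max_{0<a\le\pi}\pi(a-\sin a)/a^2=1$. For such $f$, therefore,
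\begin{equation}\label{star}
\av{f^4}\le c\tau+\tfrac14cf_0^2+\tfrac13 .
\end{equation}

Let $\bar c$ be the supremum of $(\av{f^4}-1)/\tau$ over nonconstant $f$ with
$\av{f^2}=1$. Inequality \eqref{GNc} says that $\bar c\le c$. Suppose $\bar c>c$.
Replacing $f$ by the symmetric decreasing rearrangement of $|f|$ does not increase $\tau$
\cite{bt}. Thus some maximizing sequence satisfies \eqref{star}, and $\tau$ is bounded
along it. Write $f=f_0+g$ and $v=\av{g^2}\le\tau$. For every real $a$,
\begin{equation}\label{quad}
\av{(a+g)^4}-(a^2+v)^2=4a^2v+4a\av{g^3}+\av{g^4}-v^2 .
\end{equation}
In particular $\av{f^4}-1\le4\tau+O(\tau^{3/2})$, so $\tau$ stays away from zero. By
compactness, $\bar c$ is finite and attained by a symmetric decreasing $f\ge0$.

For this $f$, the quadratic polynomial \eqref{quad} is at most $\bar c(a^2+v)\tau$,
with equality at $a=f_0$. Hence $f_0(\bar c\tau-4v)=2\av{g^3}$. By Cauchy--Schwarz,
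\[
\av{g^3}=6\,{\rm Re}\sum_{i,j\ge1}f_if_j\overline{f_{i+j}}
\le6\sum_{i\ge1}|f_i|^2\Big(\sum_{k\ge1}(k-1)|f_k|^2\Big)^{1/2}
=\frac3{\sqrt2}\,v\sqrt{\tau-v}.
\]
Also $\bar c\tau-4v=\bar c(\tau-v)+(\bar c-4)v$ is positive and at least
$2\sqrt{\bar c(\bar c-4)v(\tau-v)}$. It follows that
$2\bar c(\bar c-4)f_0^2\le9v=9(1-f_0^2)$. Since $\bar c>c\ge5$,
\[
\tfrac14cf_0^2\le\frac{9\bar c}{4\,(9+2\bar c(\bar c-4))}\le\frac{45}{76}<\frac23 .
\]
Now \eqref{star} gives $\av{f^4}-1<c\tau$, a contradiction.
\end{proof}

\section{Estimates for radial profiles}

In this section and the next, $r=\phi(s)/\phi(\sigma)$ for $0<s\le\sigma$. We define
$\mu$ by $\rho\,ds=\mu(\phi)\,d\phi$, and put $\kappa_s=I_4(s)/(\phi(s)^2I_2(s))$, so
that $\kappa_\infty=\kappa$.

\begin{lemma}\label{bessel}
\begin{itemize}
\item[(a)] $1-\lambda\rho/4\le(1-\rho)^{\lambda/4}\le\phi\le1-\rho$ and
$\phi'/\phi\ge\lambda\rho/2$. The quotient $\phi/(1-\rho)$ increases with $s$.
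\item[(b)] $\mu$ is nonincreasing, $\mu(\phi)\le\frac2\lambda\phi^{-1/2}$, and
$r^{m+1}\le I_m(s)/I_m(\sigma)\le r^{m+1/2}$ for $s\le\sigma\le\infty$.
\item[(c)] $\kappa_s$ is nonincreasing and $\kappa_s\le\kappa\,\phi(s)^{-27/640}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the product formula for $J_0$ and Rayleigh's sums \cite[Ch.~XV]{w},
$\phi=\prod_i(1-\rho/\rho_i)$, where $1=\rho_1<\rho_2<\cdots$,
$\sum\rho_i^{-1}=\lambda/4$ and $\sum\rho_i^{-2}=\lambda^2/32$. With Bernoulli's
inequality this gives (a).

Let $R_m=\sum_i(\rho_i-\rho)^{-m}$. Then $\mu=1/(2\phi R_1)$, $\mu(1)=2/\lambda$, and
\[
\ell:=-\frac{d\log\mu}{d\log\phi}=1-\frac{R_2}{R_1^2}\ge0,\qquad
\frac{d\ell}{d\log\phi}=2\Big(\frac{R_3}{R_1^3}-\frac{R_2^2}{R_1^4}\Big)
\in\Big[0,\frac{27}{128}\Big].
\]
Here we used $R_2^2\le R_1R_3$, $R_3\le R_2^{3/2}$ and $v^3-v^4\le27/256$. Since
$\ell=1/2$ at $\phi=1$, we have $0\le\ell\le1/2$. Now (b) follows from
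$I_m=\phi^{m+1}\int_0^1v^m\mu(v\phi)\,dv$.

Let $\mathbb E_m$ be the mean on $(0,\sigma)$ with respect to $dI_m/I_m(\sigma)$. The
last formula shows that
$-d\log\kappa_\sigma/d\log\phi(\sigma)=(\mathbb E_4-\mathbb E_2)\ell$. The functional
$\mathbb E_4-\mathbb E_2$ is nonnegative on nondecreasing functions, such as $\ell$ and
$\frac{27}{128}\log r-\ell$. By (b), $\mathbb E_4\log r\le-1/5$ and
$\mathbb E_2\log r\ge-2/5$. Hence $0\le(\mathbb E_4-\mathbb E_2)\ell\le27/640$, which
proves (c).
\end{proof}

The point of the next lemma is that only the increase of $\psi/\phi$ has to be paid for.

\begin{lemma}\label{radial}
Let $\psi=\phi\omega\ge0$ be locally Lipschitz and zero near $s=0$, with
$\int_0^\infty\psi'^2\le1$. Put
\[
d=\int_0^\infty\phi^2(\omega')_+^2,\qquad
\Pi=\Pi(\sigma)=\lambda\int_0^\sigma\rho\psi^2,\qquad
K_m(\sigma)=\frac\lambda\kappa\int_0^\sigma\rho\psi^2r^m .
\]
Then, with $G=\max\{0.58,\ \sigma-0.72\}$,
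\begin{align}
K_2(\sigma)&\le0.031+0.969\,\Pi+0.614\sqrt{d\Pi},\label{R1}\\
K_4(\sigma)&\le\tfrac57K_2(\sigma)+0.242\sqrt{d\Pi},\label{R2}\\
\sqrt{\phi(\sigma)}\,\psi(\sigma)&\le\sqrt{\nu\Pi}+\sqrt{dG}.\label{R3}
\end{align}
\end{lemma}

\begin{proof}
In the variable $\rho$, the radial Poincar\'e inequality of the disk reads
$\lambda\int_0^1\psi^2d\rho\le4\int_0^1\rho\psi_\rho^2\,d\rho$. Transplant it affinely to
$[\rho(\sigma),1]$ and use $\rho-\rho(\sigma)\le(1-\rho(\sigma))\rho$. This gives
$\Pi\le(1-\rho(\sigma))^2$, hence $\phi(\sigma)\ge\Pi^{\lambda/8}$. Since
$27\lambda/5120<0.031$, Lemma \ref{bessel}(c) yields
\begin{equation}\label{kap}
\frac{\kappa_\sigma}\kappa\,\Pi\le\Pi^{0.969}\le0.031+0.969\,\Pi .
\end{equation}
Let $\Lambda\ge0$ be a function on $(0,\sigma]$ with $\Lambda(\sigma)=0$. Integrating by
parts and using Cauchy--Schwarz and $\lambda\rho\ge4(1-\phi)$, we get
\begin{equation}\label{parts}
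-\frac\lambda\kappa\int_0^\sigma\Lambda'\omega^2
=\frac{2\lambda}\kappa\int_0^\sigma\Lambda\omega\omega'
\le\frac\lambda\kappa\sqrt{d\Pi}\ \sup\frac{\Lambda}{\phi^2\sqrt{1-\phi}} .
\end{equation}

First take $\Lambda=\kappa_\sigma I_2-I_4/\phi(\sigma)^2$. It vanishes at $0$ and
$\sigma$, and $\Lambda'=\rho\phi^2(\kappa_\sigma-r^2)$, so $\Lambda\ge0$. The left-hand
side of \eqref{parts} is $K_2-\kappa_\sigma\Pi/\kappa$. By Lemma \ref{bessel},
\[
\Lambda\le\kappa_sI_2-I_4=I_4(\phi^{-2}-1)\le a_4\phi^{5/2}(1-\phi^2).
\]
The maximum of $(1+v)\sqrt{v(1-v)}$ is attained at $v=(1+\sqrt{17})/8$ and is less than
$0.7873$. Since $0.7873\,\lambda a_2<0.614$, \eqref{kap} and \eqref{parts} give
\eqref{R1}.

Next take $\Lambda=\frac17\mu(\phi)\phi(\sigma)^3(r^5-r^7)$. As $\mu$ is nonincreasing,
$\Lambda'\le\rho\phi^2(\frac57r^2-r^4)$. So the left-hand side of \eqref{parts} is at
least $K_4-\frac57K_2$. By Lemma \ref{bessel}(b) and $\phi\le r$, the coefficient of
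$\sqrt{d\Pi}$ is at most $\frac2{7\kappa}\max r^{5/2}(1+r)\sqrt{1-r}$. The maximum is
attained at $r=(1+\sqrt{161})/16$ and is less than $0.478$. This proves \eqref{R2}.

Finally,
\[
I_2(\sigma)\omega(\sigma)=\int_0^\sigma\rho\phi\psi+\int_0^\sigma I_2\omega'
\le\sqrt{I_2(\sigma)\Pi/\lambda}+\Big(d\int_0^\sigma I_2^2\phi^{-2}\Big)^{1/2}.
\]
Multiply by $\phi(\sigma)^{3/2}/I_2(\sigma)$ and use Lemma \ref{bessel}(b). We obtain
\eqref{R3} with $\int_0^\sigma\phi r^2ds$ in place of $G$. With $v=1-e^{-2\sigma}$,
Lemma \ref{bessel}(a) gives
\[
\int_0^\sigma\phi r^2ds\le\frac1{v^2}\int_0^\sigma(1-e^{-2s})^3ds
=\frac1{v^2}\Big(\sigma-\frac v2-\frac{v^2}4-\frac{v^3}6\Big)
=\sum_{m\ge2}\frac{v^m}{2m+4}.
\]
This function of $\sigma$ is increasing, has derivative at most $1$, and equals
$0.572\ldots$ at $\sigma=1.3$. So it is at most $G$.
\end{proof}

\section{A sharp inequality on the half-plane}

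For a function $u(s,y)$, let $n(s),T(s),b(s)$ be the quantities of Section 2 for
$u(s,\cdot)$. We write $|\cdot|_2$ for the $L^2$ norm in $y$, and $T_w$ for the quantity
$T$ of another function $w$. If $u=\phi w$, the usual ground state substitution gives
\begin{equation}\label{gs}
\int_0^\sigma|\nabla u|_2^2=\lambda\int_0^\sigma\rho n
+\frac{\phi'(\sigma)}{\phi(\sigma)}n(\sigma)+\int_0^\sigma\phi^2|\nabla w|_2^2 .
\end{equation}
For any $w$ we have $T_w'=2\int w_s|D|w\,dy$, so $|T_w'|\le|\nabla w|_2^2$. More
precisely, for $0\le k\le1$,
\begin{equation}\label{key}
|\nabla w|_2^2+kT_w'=\big|w_s+k|D|w\big|_2^2+(1-k^2)|w_y|_2^2
\ge\big(\partial_s|w|_2\big)_+^2+(1-k^2)|w_y|_2^2,
\end{equation}
because $\int(w_s+k|D|w)w\,dy\ge|w|_2\,\partial_s|w|_2$. We shall choose $k=k(s)$ in
terms of $u$ so that the term $T_w'$ pays for the terms containing $t$ in Lemma
\ref{slice}, and the factor $1-k^2$ pays for the term containing $b$.

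\begin{proof}[Proof of Theorem \ref{half}]
For sufficiency it is enough, by density and Fatou's lemma, to show that
$\F_{\gamma_*}(u)\le1$ for $u\in C_c^\infty(H)$ of energy one.

\medskip\noindent\emph{Step 1: a majorant.}
We take moduli on the Fourier side, a standard device for even powers (see e.g.\
\cite{ls}). With the Fourier transform in $y$, put
\[
\eta=\big|\hat u_s+|\xi|\hat u\big|,\qquad
z(s,\xi)=\int_0^se^{-|\xi|(s-\tau)}\eta(\tau,\xi)\,d\tau .
\]
Then $z\ge|\hat u|$, $z$ is even in $\xi$, and
$\iint(z_s^2+\xi^2z^2)=\iint\eta^2=1$. Each $X_{2j}$ is a multiple of a $2j$-fold
convolution of $\hat u$ at the origin. So replacing $\hat u$ by $z$ does not decrease
$\F_{\gamma_*}$, and we assume $\hat u=z$. The map $s\mapsto u(s,\cdot)\in H^1(\R)$ is
then bounded, of class $C^1$ and zero near $0$, and $T(s)\to0$ as $s\to\infty$.

Let $w=u/\phi$, $\psi=\sqrt n$ and $\omega=|w|_2$. Define $d,\Pi,K_m$ as in Lemma
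\ref{radial}, and put
\[
\E=\phi^2\big(|\nabla w|_2^2-(\omega')_+^2\big),\qquad p=\int_0^\infty\E>0 .
\]
By \eqref{gs} and \eqref{key},
\begin{equation}\label{budget}
\Pi(\infty)+p+d=1,\qquad \E\ge-k\phi^2T_w'+(1-k^2)b\quad(0\le k\le1).
\end{equation}
The choice $k=1$ gives
\begin{equation}\label{Tp}
T(s)\le\int_s^\infty\frac{\phi(s)^2}{\phi(\tau)^2}\,\E(\tau)\,d\tau\le p .
\end{equation}

Fix $\sigma>0$. In the following three estimates all functions are evaluated at
$\sigma$, and $a=\lambda\rho/2$:
\begin{gather}
\Pi+an+T\le1,\label{C1}\\
Z:=1-p-\Pi\ge d+Z_0,\quad\text{where } Z_0=\frac{an^2}{n+T},\label{C2}\\
T\le\tfrac12,\qquad n^2\le\sigma^2V(T)\le\sigma^2(1-T)^2 .\label{C3}
\end{gather}
(We put $Z_0=0$ if $n=0$.) The first follows from \eqref{gs}, Lemma \ref{bessel}(a) and
$\int_\sigma^\infty|\nabla u|_2^2\ge T$. For the second, note that
$z(s,\xi)\ge e^{-|\xi|(s-\sigma)}z(\sigma,\xi)$ for $s\ge\sigma$. Hence, by
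Cauchy--Schwarz,
\[
Z-d=\lambda\int_\sigma^\infty\rho n\,ds\ge a\int\frac{z(\sigma,\xi)^2}{1+|\xi|}\,d\xi\ge Z_0 .
\]
For the third, Cauchy--Schwarz in the definition of $z$ gives
$\int(|\xi|+\xi\coth\xi\sigma)\,z(\sigma,\xi)^2d\xi\le1$. Thus $T\le1/2$. Moreover
$v^2\coth^2v=v^2+(v/\sinh v)^2\ge1+\frac23v^2$, so Jensen's inequality gives
$T+(n^2/\sigma^2+\frac23T^2)^{1/2}\le1$.

\medskip\noindent\emph{Step 2: the choice of $k$.}
Set
\[
K(\sigma)=\frac\lambda\kappa\int_0^\sigma\rho n\,r^2\Big(1+0.61\frac T\kappa\Big)ds,
\qquad \beta=\frac{0.551}{V(T)}\,\lambda\rho n^2 .
\]
Since $T=\phi^2T_w$, Lemma \ref{slice} and an integration by parts give
\begin{equation}\label{FK}
\F_{\gamma_*}(u)\le\Pi(\infty)+\int_0^\infty\big((K\phi^2)'T_w+\beta b\big)
=\Pi(\infty)+\int_0^\infty\big(-K\phi^2T_w'+\beta b\big).
\end{equation}
By \eqref{Tp} and Fubini's theorem,
\[
\frac\lambda\kappa\int_0^\sigma\rho n\,r^2T\,ds
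\le\int_0^\infty\E(\tau)K_4(\min\{\sigma,\tau\})\,d\tau\le p\sup_{(0,\sigma]}K_4 .
\]
As $\Pi$ is nondecreasing, \eqref{R1} and \eqref{R2} now give
\[
K\le(1+0.771p)(0.031+0.969\,\Pi)+(0.614+0.735p)\sqrt{d\Pi}.
\]
The last term is at most $d/p+\frac14p(0.614+0.735p)^2\Pi$. Hence $K\le h+d/p$, where
\[
h=0.031+0.024p+(0.969+0.842p+0.226p^2+0.136p^3)\,\Pi .
\]
We prove in Step 3 that
\begin{equation}\label{claim}
h^2+\beta\le1\quad\text{for every }\sigma>0 .
\end{equation}
Granting this, put $\Gamma=1+d/p$ and $k=K/\Gamma$. Then
$0\le k\le(h+\Gamma-1)/\Gamma\le1$, and by convexity $\Gamma(1-k^2)\ge1-h^2\ge\beta$.
So \eqref{FK} and \eqref{budget} yield
\[
\F_{\gamma_*}(u)\le\Pi(\infty)+\Gamma\int_0^\infty\E=\Pi(\infty)+p+d=1 .
\]

\medskip\noindent\emph{Step 3: proof of \eqref{claim}.}
By \eqref{C3}, $\beta\le0.551\,\lambda\sigma^2e^{-2\sigma}\le0.551\,\lambda e^{-2}<7/16$.
This settles the case $h\le3/4$. Assume $h>3/4$.

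For fixed $p$, regard $h$ as a decreasing affine function of $Z=1-p-\Pi$. At $Z=0$ it is
at most $1-0.103p$. At $Z=Z_1:=0.29-0.53p$, that is at $\Pi=0.71-0.47p$, it is at most
$0.719+0.167p-0.235p^2<3/4$. Therefore
\begin{equation}\label{Z}
0\le Z<Z_1,\qquad Z\le4Z_1(1-h).
\end{equation}
In particular $p<0.55$ and $\Pi>0.45$. Also
$0.31V(p)-Z_1=0.02-0.09p+\frac{0.31}3p^2>0$. Since $T\le p$, we get
\begin{equation}\label{Z1}
Z_1\le0.31\,V(T).
\end{equation}

Next, $GZ_0\le0.17(1-T)$. If $\sigma\le1.3$, this holds because $G=0.58$ and
$Z_0\le Z_1\le0.29(1-T)$. If $\sigma\ge1.3$, then $Z_0\le an$ and \eqref{C3} give
$GZ_0\le\frac\lambda2\sigma(\sigma-0.72)e^{-2\sigma}(1-T)$. The factor in front of $1-T$
is largest at $\sigma=0.86+\sqrt{0.3796}$, where it is less than $0.169$.

By \eqref{R3}, Cauchy--Schwarz and \eqref{C2},
\[
Z_0\phi n\le\big(\sqrt{Z_0}\sqrt{\nu\Pi}+\sqrt d\sqrt{GZ_0}\big)^2
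\le Z\,\big(\nu\Pi+0.17(1-T)\big).
\]
By Lemma \ref{bessel}(a) and \eqref{C1}, $(1-\phi)n\le an/2\le(1-T-\Pi)/2$. Adding, we find
\[
\lambda\rho n^2=2Z_0(n+T)\le2ZN,\qquad N=0.784\,\Pi+0.67+0.33p .
\]
Since $1-\Pi\ge p$ and $\Pi>0.45$,
\[
0.73(1+h)-N\ge0.07(1-\Pi)+p\,(0.6\,\Pi-0.32)\ge p\,(0.6\,\Pi-0.25)\ge0 .
\]
Together with \eqref{Z} and \eqref{Z1} this gives
\[
\beta\le0.551\cdot8\cdot0.31\cdot0.73\,(1-h^2)\le0.998\,(1-h^2).
\]
This proves \eqref{claim}, and with it the inequality for $\gamma\le\gamma_*$.

\medskip\noindent\emph{Step 4: sharpness.}
Let $\gamma\kappa>M$. Choose a real $f$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$ and
$2nT<\gamma\kappa X_4$. Its harmonic extension to $H$ decays rapidly and has energy $T$.
Truncating it, we find $U\in C_c^\infty(\overline H)$ with
$\int_H|\nabla U|^2<\gamma\kappa X_4/(2n)$, where $n$ and $X_4$ now refer to $U(0,\cdot)$.

Let $u=\sqrt\delta\,\phi(s)U(\delta s,\delta y)$, and let $E$ be its energy. By
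\eqref{gs}, $0\le E-\lambda\iint\rho u^2\le\delta\int_H|\nabla U|^2$. As $\delta\to0$, we
have $E\to\lambda a_2n$ and $\iint\rho u^4=\delta(a_4X_4+o(1))$. Keeping two terms of
the exponential series, we get
\begin{equation}\label{test}
\F_\gamma\Big(\frac u{\sqrt E}\Big)\ge
1+\frac\delta E\Big(\frac{\gamma\kappa X_4}{2n}-\int_H|\nabla U|^2+o(1)\Big)>1
\end{equation}
for small $\delta$.
\end{proof}

\section{Symmetry and symmetry breaking of maximizers}

For $\gamma<\gamma_*$, Theorem \ref{half} identifies the limit of the levels in
\eqref{F}. To pass from this to exact symmetry we use Lemma \ref{circle}, in the
following form.

\begin{lemma}\label{cyl}
Let $L\ge1$ and $0<\gamma\le\gamma_*$. Let $u\in C^1(\overline{C_L})$ have energy one
and vanish at $s=0$. Then, with an absolute constant $C$,
\begin{align}
\int\big(e^{\gamma u^2}-1\big)dy&\le C(1+s^2)e^{Cs/L},\label{tail}\\
\frac1\gamma\int\big(e^{\gamma u^2}-e^{\gamma n/L}\big)dy&\le
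\frac\gamma M\,nT+C\Big(\frac{s^2}L+sT\Big)Te^{Cs/L}.\label{diff}
\end{align}
\end{lemma}

\begin{proof}
We have $n\le s$. Also $T\le1/2$, because $|T'|\le|\nabla u|_2^2$, $T(0)=0$, and
$T\le Lb/(2\pi)$ is integrable. Write $u(s,\cdot)=m+g$, where $g$ has mean zero. Then
$m^2\le n/L\le s/L$ and $\int g^2\le\min\{s,LT\}$. Since $\gamma_*<5$, we have
$\gamma(|m|+|g|)^2\le5g^2+Cm^2$. Since $5<2\pi$, the moment bounds of Lemma
\ref{circle} can be summed, and give
\[
\int g^{2i}e^{5g^2}dy\le CT^{i-1}\int g^2dy\qquad(i=1,3).
\]
Now \eqref{tail} follows from $e^{\gamma u^2}-1\le C(m^2+g^2)e^{5g^2+Cm^2}$.

In \eqref{diff} the quadratic terms cancel, and the quartic terms are estimated by
\eqref{GNc}. The remainder $\Psi(v)=\sum_{j\ge3}\gamma^{j-1}v^{2j}/j!$ satisfies
$\Psi''(v)\le Cv^4e^{\gamma v^2}$ and $\Psi(\sqrt{n/L})\ge\Psi(m)$. Its contribution is
therefore at most
\[
\int\big(\Psi(m+g)-\Psi(m)-\Psi'(m)g\big)dy
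\le Ce^{Cm^2}\int(m^4g^2+g^6)e^{5g^2}dy ,
\]
which is bounded by the last term in \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) The function in \eqref{test}, for $\gamma=\gamma_1$, has bounded support, so it is
admissible on $C_L$ for large $L$. Thus $\sup\F_\gamma$ exceeds a fixed number greater
than $1$, for all $\gamma\ge\gamma_1$. By Theorem \ref{SS}, the supremum of
$\F_\gamma\le\F_{4\pi}$ over radial functions is at most $1+o(1)$.

\medskip
(i) Take any sequence $L\to\infty$, parameters $\gamma=\gamma_L\le\gamma_0$, and
positive maximizers $u=u_L$. We show that $u$ is eventually independent of $y$. Testing
with $\sqrt{\nu/L}\,\phi$ shows that $\F_\gamma(u)\ge1$.

\medskip\noindent\emph{Step 1: the limit profile.}
Fix $\gamma'\in(\gamma_0,\gamma_*)$. We claim that $\F_{\gamma'}(u)\le1+o(1)$. Let
$R=L^{1/8}$ and $\zeta(s)=\min\{1,(2-\log s/\log R)_+\}$. By $n\le s$ and \eqref{tail},
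the integral of $\zeta^2u^2+\rho(e^{\gamma'u^2}-1)$ over $C_L$ is at most $R^4+C$. Hence
its integral over some strip $\{{\rm dist}(y,y_0)<1\}$ is $o(1)$. Put
\[
U=\zeta(s)\min\{1,{\rm dist}(y,y_0)\}\,u .
\]
Cutting the cylinder along $y=y_0$, we regard $U$ as an element of $H^1_0(H)$. By
Hardy's inequality $\iint\zeta'^2u^2\le4/(\log R)^2$, so $U$ has energy $E\le1+o(1)$. By
\eqref{tail} and the choice of $y_0$, $\F_{\gamma'}(u)\le\F_{\gamma'}(U)+o(1)$. Finally
$\F_{\gamma'}(U)=E\,\F_{\gamma'E}(U/\sqrt E)\le E$ by Theorem \ref{half}. This proves the
claim.

Let $\psi=\sqrt n$ and $P=\lambda\int_0^\infty\rho\psi^2\le\int_0^\infty\psi'^2\le1$.
Comparing power series,
\[
1-P\le\F_\gamma(u)-P\le\frac{\gamma_0}{\gamma'}\big(\F_{\gamma'}(u)-P\big)
\le\frac{\gamma_0}{\gamma'}(1-P)+o(1).
\]
So $P\to1$. Since $\lambda$ is a simple eigenvalue, $\psi\to\sqrt\nu\,\phi$ in the
Dirichlet norm, and hence locally uniformly.

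\medskip\noindent\emph{Step 2: a radial competitor.}
Put
\[
\tilde\psi(s)=\int_0^s(\psi')_+\ge\psi(s),\qquad
\E=|\nabla u|_2^2-(\psi')_+^2\ge b,\qquad \delta=\int_0^\infty\E .
\]
The radial function $\tilde\psi/\sqrt L$ has energy $1-\delta$, and
$1-\delta\ge\lambda\int\rho\tilde\psi^2\ge P$. So $\delta\to0$. By the maximality of $u$
and the convexity of the exponential,
\[
\F_\gamma(\psi/\sqrt L)\le\F_\gamma(\tilde\psi/\sqrt L)
\le(1-\delta)\F_\gamma(u)\le\F_\gamma(u)-\delta .
\]
Inequality \eqref{key}, for $u$ and $k=1$, gives $\E\ge-T'$. Therefore
$T(s)\le\int_s^\infty\E\le\delta$, and \eqref{diff} yields
\begin{equation}\label{delta}
\delta\le\F_\gamma(u)-\F_\gamma(\psi/\sqrt L)
\le\frac{\lambda\gamma_0}M\int_0^\infty\rho nT+o(1)\,\delta .
\end{equation}

Let $v=u/\psi$. Then $|v|_2=1$, $T=nT_v$, and
$\E\ge|\nabla u|_2^2-\psi'^2=n|\nabla v|_2^2\ge n|T_v'|$. Fix $0<s_0<s_1<\infty$ and put
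$J(s)=\int_{s_0}^s\rho n^2$. Integrating by parts,
\[
\int_{s_0}^{s_1}\rho nT=J(s_1)T_v(s_1)-\int_{s_0}^{s_1}JT_v'
\le\Big(T(s_1)+\int_{s_0}^{s_1}\E\Big)\max_{[s_0,s_1]}\frac Jn
\le\delta\max_{[s_0,s_1]}\frac Jn .
\]
By Step 1 and Lemma \ref{bessel}(b), the last maximum is at most
$\nu\sup(I_4/\phi^2)+o(1)=\kappa/\lambda+o(1)$. Outside $[s_0,s_1]$ we use
$\rho nT\le\delta se^{-2s}$. As $s_0$ and $s_1$ are arbitrary, \eqref{delta} becomes
\[
\delta\le\Big(\frac{\gamma_0}{\gamma_*}+o(1)\Big)\delta .
\]
Hence $\delta=0$ for large $L$. Since $\E\ge b$, this means that $u_y=0$.
\end{proof}

\begin{remark}
For $f=1+\theta\cos(2\pi y/L)$ and $\theta\to0$, the quotient $(X_4-n^2/L)/(nT)$ tends
to $2/\pi$. This is the perturbation behind the constant $\pi/\kappa$ of Theorem
\ref{SS}. The supremum of the quotient is the larger number $2/M$, which is approached
by functions concentrating in the angle. This explains why the second variation at the
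radial maximizer does not detect $\gamma_*$.
\end{remark}

\begin{remark}
We do not know whether the maximizers are radial for large $\alpha$ when
$\gamma=\gamma_*$. More generally, one may ask whether they are radial for every
$\alpha>0$ when $\gamma\le\gamma_*$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bt} A. Baernstein II, B. A. Taylor, Spherical rearrangements, subharmonic
functions, and $*$-functions in $n$-space, Duke Math. J. 43 (1976), 245--268.
\bibitem{bst} D. Bonheure, E. Serra, M. Tarallo, Symmetry of extremal functions in
Moser--Trudinger inequalities and a H\'enon type problem in dimension two,
Adv. Differential Equations 13 (2008), 105--138.
\bibitem{cta} M. Calanchi, C. Tarsi, Symmetry breaking in biharmonic equations with
weighted exponential nonlinearities, arXiv:2512.17611.
\bibitem{ct} M. Calanchi, E. Terraneo, Non-radial maximizers for functionals with
exponential non-linearity in $\R^2$, Adv. Nonlinear Stud. 5 (2005), 337--350.
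\bibitem{fl} R. L. Frank, E. Lenzmann, Uniqueness of non-linear ground states for
fractional Laplacians in $\R$, Acta Math. 210 (2013), 261--318.
\bibitem{i} M. Ishiwata, Existence and nonexistence of maximizers for variational
problems associated with Trudinger--Moser type inequalities in $\R^N$,
Math. Ann. 351 (2011), 781--804.
\bibitem{ls} E. Lenzmann, J. Sok, A sharp rearrangement principle in Fourier space and
symmetry results for PDEs with arbitrary order, Int. Math. Res. Not. (2021).
\bibitem{pi} S. K. Pichorides, On the best values of the constants in the theorems of
M. Riesz, Zygmund and Kolmogorov, Studia Math. 44 (1972), 165--179.
\bibitem{po} O. Pocovnicu, Traveling waves for the cubic Szeg\H o equation on the real
line, Anal. PDE 4 (2011), 379--404.
\bibitem{ss} S. Secchi, E. Serra, Symmetry breaking results for problems with
exponential growth in the unit disk, arXiv:math/0504270.
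\bibitem{ssw} D. Smets, J. Su, M. Willem, Non-radial ground states for the H\'enon
equation, Commun. Contemp. Math. 4 (2002), 467--480.
\bibitem{n} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer
Ableitung, Acta Sci. Math. (Szeged) 10 (1941), 64--74.
\bibitem{t} C. Tarsi, On the existence and radial symmetry of maximizers for functionals
with critical exponential growth in $\R^2$, Differential Integral Equations 21 (2008),
477--495.
\bibitem{w} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press, 1944.
\end{thebibliography}
\end{document}
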